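# On Normalization for Simple Types with Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Dal Lago and Pistone derived from counting propositional logic a type system for a probabilistic $\lambda$-calculus. They proved that a term typed with weight $r$ reaches head normal form with probability at least $r$. We give a short, self-contained proof of this theorem, for the same calculus and the same rules. It consists of three elementary lemmas on untyped terms and one induction on typing derivations. No lemma is proved by induction on types, and neither confluence nor strong normalization of permutative reduction is used.

## 1 Introduction

A basic dividend of the Curry-Howard correspondence is that typed programs terminate. For randomized programs termination comes in degrees, and one would like types to say how likely it is. Antonelli, Dal Lago and Pistone [1] achieved this by placing counting quantifiers inside simple types. They single out the resulting correspondence as the main result of their work. Its central statement is the normalization theorem for their system $\lambda\mathsf{CPL}$, recalled below as Theorem 1. Their characterization of the counting hierarchy is independent of that theorem and is not our subject.

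The proof in [1] has two layers. The first is the rewriting theory of the calculus: permutative reduction is confluent and strongly normalizing, and its normal forms can be classified. The second is a theory of reducibility predicates indexed by sets of names and by Borel sets. Later proofs for related systems go through reducibility candidates [2], or through an extended calculus and an abstract machine [5].

Here both layers are replaced by a direct argument. All reasoning about probability is confined to one untyped *Averaging Lemma*, which also supplies the normal forms needed. Types are interpreted by *tests*, chosen so that each typing rule can be checked on the spot. No result from the literature is assumed.

Section 2 explains informally where the savings come from. Section 3 recalls the system and states the theorem. Section 4 deals with untyped terms, and Section 5 with types. Earlier work is discussed in Section 6.

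## 2 On Reducibility, Tests, and Averages

In [1], a type $\sigma$ is interpreted by sets of terms $\mathrm{Red}^{X,r}_\sigma(S)$, where $X$ is a set of names and $S$ a Borel set of valuations. The clause for arrow types quantifies over the subsets of $S$. Nine lemmas on these predicates and on probabilistic normal forms precede the main induction, six of them proved by induction on types. Three changes make this development unnecessary.

*The valuation is fixed first.* The theorem speaks of one valuation at a time, and so can its proof. Once that valuation has been applied, no free name is left, so only terms without free names need an interpretation. The parameters $X$ and $S$ disappear, and the four typing rules that handle falsity, union and choice become immediate.

*Tests may stop early and may bind variables.* We test a term $t$ by observing
$$\lambda x_1\dots\lambda x_m.\,t\,u_1\dots u_k,$$
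where the $u_i$ are well-behaved arguments and $k$ is any number up to the arity of the type. Taking $m=k=0$ shows that a term passing its tests normalizes, so one never has to recover the behaviour of $t$ from that of $tx$. The price is that an abstraction must also be tested without an argument. The binders take care of this, since that abstraction just becomes part of the test.

*Generators are averaged out.* A generator can be moved out of any test, and the probability of success is then an average over its outcomes. This validates the generator rule at all types at once. Moreover, each outcome is a smaller term. The same fact therefore proves, by induction on size, that every name-closed term reaches a permutative normal form. Neither uniqueness of that form nor termination of other reduction sequences is required.

## 3 The Type System $\lambda\mathsf{CPL}$

This section only recalls definitions from [1, Section 6].

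### 3.1 Terms and Probabilistic Normal Forms

Terms are given by the grammar
$$t,u ::= x \mid \lambda x.t \mid tu \mid t\oplus_a^i u \mid \nu a.t,$$
where $a$ is a *name* and $i\in\mathbb N$ an *index*. The *generator* $\nu a$ binds $a$. Terms are taken up to renaming of bound variables and names, and substitution avoids capturing either. A term is *name-closed* if its set $\mathrm{FN}(t)$ of free names is empty. It may still have free variables.

Let $\mu$ be the uniform measure on $2^\omega$. Given a finite set of names $X$ and $f\in(2^\omega)^X$, the *projection* $\pi^f(t)$, written $t^f$ for short, resolves every choice $t_1\oplus_a^i t_0$ whose name is free and in $X$ to its branch $t_{f(a)(i)}$. When $X=\{a\}$, we identify valuations with elements $g\in 2^\omega$. The union of two valuations with disjoint domains is written $f+g$.

Reduction is generated, in all contexts, by $\beta$ and by the following *permutative* rules, where $\oplus$ stands for one fixed $\oplus_a^i$:

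$$
\begin{array}{ll}
\text{(idem)} & t\oplus t\to t\\[2pt]
\text{(canc)} & (t\oplus u)\oplus v\to t\oplus v \qquad\quad t\oplus(u\oplus v)\to t\oplus v\\[2pt]
\text{(dist)} & F[t\oplus u]\to F[t]\oplus F[u]\\[2pt]
\text{(void)} & \nu a.t\to t\quad (a\notin \mathrm{FN}(t))\\[2pt]
\text{(gen)} & \lambda x.\nu a.t\to\nu a.\lambda x.t\qquad\quad (\nu a.t)u\to\nu a.(tu)\quad (a\notin\mathrm{FN}(u)).
\end{array}
$$

In (dist), the frame $F$ is one of the following:

- $\lambda x.[\,]$, $\ [\,]v$ or $v[\,]$;
- $\nu b.[\,]$ with $b\neq a$;
- $[\,]\oplus_b^j v$ or $v\oplus_b^j[\,]$ with $(a,i)<(b,j)$.

Here $(a,i)<(b,j)$ means that either $a=b$ and $i<j$, or $a\ne b$ and $b$ is bound inside the scope of $a$. Reduction creates no free names. We write $\to^*$ for reduction in zero or more steps.

A *permutative normal form* (PNF) is a term with no permutative redex. A name-closed PNF is a *pseudo-value* if it is a variable, an abstraction or an application. Otherwise it has the form $\nu a.T$, where $T$ is an *$a$-tree*: a tree of choices named $a$ whose leaves are name-closed PNFs. (We do not rely on this classification, since the PNFs built below visibly have these shapes.)

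A name-closed PNF $N$ determines a distribution $\mathcal D_N$ on pseudo-values. It is the point mass at $N$ if $N$ is a pseudo-value, and $\mathcal D_{\nu a.T}$ is the average over $g$ of the $\mathcal D_{T^g}$. Let $h(N)$ be the mass that $\mathcal D_N$ gives to the *head normal forms* $\lambda x_1\dots\lambda x_m.\,y\,u_1\dots u_k$. Thus $h$ is $1$ on head normal pseudo-values, $0$ on the other pseudo-values, and
$$h(\nu a.T)=\int h(T^g)\,d\mu(g).\tag{1}$$
All integrals in this paper are finite sums.

**Definition 3.1.** A name-closed PNF $N$ is *in normal form with $\mathbf P\ge r$* if $h(N)\geq r$. For name-closed $t$, we write $t\Downarrow r$ if $t$ reduces to such an $N$.

By definition, $t\Downarrow r$ implies $t'\Downarrow r'$ whenever $t'$ is name-closed, $t'\to^* t$ and $r'\le r$.

### 3.2 Types and the Normalization Theorem

Types are given by
$$\sigma,\tau ::= o\mid \mathfrak s\Rightarrow\sigma\qquad\qquad \mathfrak s::=\mathbf C^q\sigma\quad(q\in\mathbb Q\cap[0,1]).$$
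Labels $\mathsf b,\mathsf c,\mathsf d$ are Boolean formulas over atoms $\mathsf x_i^a$. A valuation $f$ satisfies $\mathsf x_i^a$ if $f(a)(i)=1$, and $[\![\mathsf b]\!]_X$ is the set of $f\in(2^\omega)^X$ satisfying $\mathsf b$.

A judgement has the form $\Gamma\vdash^{X,r}t:\mathsf b\rightarrowtail\sigma$. Here $\Gamma$ is a finite set of declarations $x:\mathfrak s$ of distinct variables, $r\in\mathbb Q\cap[0,1]$, and $X$ contains the free names of $t$ and $\mathsf b$. The rules are the following.

$$
\frac{\mathrm{FV}(t)\subseteq\mathrm{dom}\,\Gamma}{\Gamma\vdash^{X,r}t:\bot\rightarrowtail\sigma}\ \mathsf R_\bot
\qquad\qquad
\frac{s\in\mathbb Q\cap[0,1]}{\Gamma,x:\mathbf C^q\sigma\vdash^{X,qs}x:\mathsf b\rightarrowtail\sigma}\ \mathsf R_{\mathrm{id}}
$$

$$
\frac{\Gamma\vdash^{X,r}t:\mathsf c\rightarrowtail\sigma\qquad\Gamma\vdash^{X,r}t:\mathsf d\rightarrowtail\sigma\qquad\mathsf b\vDash\mathsf c\vee\mathsf d}{\Gamma\vdash^{X,r}t:\mathsf b\rightarrowtail\sigma}\ \mathsf R_\cup
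$$

$$
\frac{\Gamma,x:\mathfrak s\vdash^{X,q}t:\mathsf b\rightarrowtail\tau}{\Gamma\vdash^{X,q}\lambda x.t:\mathsf b\rightarrowtail\mathfrak s\Rightarrow\tau}\ \mathsf R_\lambda
$$

$$
\frac{\Gamma\vdash^{X,q}t:\mathsf c\rightarrowtail(\mathbf C^r\sigma)\Rightarrow\tau\qquad\Gamma\vdash^{X,r}u:\mathsf d\rightarrowtail\sigma\qquad\mathsf b\vDash\mathsf c\wedge\mathsf d}{\Gamma\vdash^{X,q}tu:\mathsf b\rightarrowtail\tau}\ \mathsf R_{@}
$$

$$
\frac{\Gamma\vdash^{X,q}t:\mathsf c\rightarrowtail\sigma\qquad\mathsf b\vDash\mathsf x_i^a\wedge\mathsf c}{\Gamma\vdash^{X,q}t\oplus_a^iu:\mathsf b\rightarrowtail\sigma}\ \mathsf R_\oplus^{\mathrm l}
\qquad
\frac{\Gamma\vdash^{X,q}u:\mathsf c\rightarrowtail\sigma\qquad\mathsf b\vDash\neg\mathsf x_i^a\wedge\mathsf c}{\Gamma\vdash^{X,q}t\oplus_a^iu:\mathsf b\rightarrowtail\sigma}\ \mathsf R_\oplus^{\mathrm r}
$$

$$
\frac{\Gamma\vdash^{X\cup\{a\},q}t:\mathsf c\rightarrowtail\sigma\qquad\mu([\![\mathsf c_j]\!]_{\{a\}})\ge r\ \text{ for all } j\qquad\mathsf b\vDash\bigvee_j\mathsf d_j}{\Gamma\vdash^{X,qr}\nu a.t:\mathsf b\rightarrowtail\sigma}\ \mathsf R_\nu
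$$

In the choice rules, $a\in X$. In $\mathsf R_\nu$, $a\notin X$ and $\mathsf c$ is equivalent to a finite disjunction $\bigvee_j\mathsf c_j\wedge\mathsf d_j$. Each $\mathsf c_j$ is satisfiable and mentions only the name $a$, and each $\mathsf d_j$ mentions only names in $X$.

**Theorem 1 (Normalization [1]).** *Let $\Gamma\vdash^{X,r}t:\mathsf b\rightarrowtail\sigma$ be derivable and $f\in[\![\mathsf b]\!]_X$. Then $\pi^f(t)\Downarrow r$, that is, some reduct of $\pi^f(t)$ is in normal form with $\mathbf P\geq r$.*

**Remark 1.** Three small discrepancies in the text of [1] have been settled above.

1. Its projection selects the left branch on bit $0$, while its typing rules do so on bit $1$. The two must agree, and we follow the typing rules.
2. The reduct of $(t\oplus u)v$ is misprinted in its list of rules. We use $(tv)\oplus(uv)$, as its appendix does.
3. Its rules move the least index to the root of a tree, while its appendix puts the greatest there. We follow the rules. The proof works for any total order on indices.

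## 4 Averaging over a Generator

No types occur in this section. The first lemma is Shannon expansion, carried out with the permutative rules. Its short proof is in Appendix A.

**Lemma 2 (Splitting Lemma).** *Let $\mathrm{FN}(t)=\{a\}$, and let $i$ be the least index with which $a$ occurs in $t$. Let $t|_1$ and $t|_0$ be obtained from $t$ by resolving every $\oplus_a^i$ to the left and to the right, respectively. Then, in the scope of $\nu a$,*
$$t\to^* t|_1\oplus_a^i t|_0 .$$

We apply it in the contexts that a generator can leave.

**Definition 4.1 (Spines).** *Spines* are the contexts
$$E::=[\,]\mid\lambda x.E\mid Eu\qquad(u\text{ name-closed}).$$
Filling the hole of a spine may capture variables.

**Lemma 3 (Averaging Lemma).** *Let $E$ be a spine, $\mathrm{FN}(t)\subseteq\{a\}$, and $p:2^\omega\to[0,1]$ a measurable function with finitely many values. If $E[t^g]\Downarrow p(g)$ for every $g$, then*
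$$E[\nu a.t]\Downarrow\int p\,d\mu .$$

*Proof.* We have $E[\nu a.t]\to^*\nu a.E[t]$ by (gen), and $E[t]^g=E[t^g]$. So we may assume $E=[\,]$. Let $U$ be the finite set of the terms $t^g$. For each $u\in U$, fix a PNF $N(u)$ such that
$$u\to^*N(u)\qquad\text{and}\qquad h(N(u))\ge\max\{p(g)\mid t^g=u\}.$$

Consider any term $s$ with $\mathrm{FN}(s)\subseteq\{a\}$ and all $s^g$ in $U$. We claim that, in the scope of $\nu a$, it reduces to an $a$-tree $T$ which has no permutative redex, uses $a$ only with indices found in $s$, and satisfies
$$T^g=N(s^g)\quad\text{for all } g.\tag{2}$$
We argue by induction on the number of indices with which $a$ occurs in $s$. If there are none, take $T=N(s)$. Otherwise let $i$ be the least. The projections of $s|_1$ and $s|_0$ are projections of $s$, so Lemma 2 and the induction hypothesis give
$$s\to^*s|_1\oplus_a^i s|_0\to^*T_1\oplus_a^iT_0 .$$
The last term satisfies (2), because $(s|_{g(i)})^g=s^g$. If $T_1=T_0$, apply (idem) and take $T=T_1$. If not, take $T=T_1\oplus_a^iT_0$. A choice at the root of $T_1$ or $T_0$ has name $a$ and index greater than $i$, so the root of $T$ is not a redex. This proves the claim.

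Now take $s=t$, so that $\nu a.t\to^*\nu a.T$. If $T$ is a single leaf, then $\nu a.T\to T$ by (void). Otherwise $\nu a.T$ is itself a PNF. In both cases, by (1) and (2), we have reached a PNF on which $h$ equals $\int h(N(t^g))\,d\mu(g)\ge\int p\,d\mu$. $\square$

Even with $p=0$ the lemma has content, since $t\Downarrow0$ says that $t$ reaches a PNF.

**Lemma 4.** *Every name-closed term $t$ satisfies $t\Downarrow0$. If moreover $t=\lambda x_1\dots\lambda x_m.\,y\,u_1\dots u_k$, then $t\Downarrow1$.*

*Proof.* By induction on the size of $t$. Descend from the root through bodies of abstractions and left sides of applications. No choice is met, since its name would be free. Hence $t$ is $E[\nu a.s]$ or $E[y]$ for some spine $E$.

If $t=E[\nu a.s]$, the terms $E[s^g]$ are name-closed and smaller than $t$. So Lemma 3 applies with $p=0$.

If $t=E[y]$, reduce each argument in $E$ to a PNF by the induction hypothesis. The path from the root to $y$ carries no choice or generator, and a name-closed argument cannot begin with a choice. So the result is a PNF, and indeed a pseudo-value. When $t$ has the form in the second statement, it is a head normal form. $\square$

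**Example 1.** Let $I=\lambda x.x$, $\Omega=(\lambda x.xx)(\lambda x.xx)$ and $H=\nu a.(I\oplus_a^0\Omega)$. From $I\Downarrow1$ and $\Omega\Downarrow0$, averaging gives $H\Downarrow\frac12$. Hence $IH\Downarrow\frac12$, while $\Omega H\Downarrow0$. Averaging again in the spine $[\,]H$ gives $HH\Downarrow\frac14$, which is the weight derived for this term in [1].

## 5 From Tests to Normalization

We write $\lambda\vec x$ for a possibly empty sequence of abstractions.

**Definition 5.1 (Tests).** The *$\sigma$-tests* and the relation $t\Vdash\mathbf C^q\sigma$ are defined together, by recursion on $\sigma$. Tests are of two kinds:

- every context $\lambda\vec x.[\,]$ is a $\sigma$-test, for any $\sigma$;
- if $u\Vdash\mathfrak s$ and $E$ is a $\tau$-test, then $E[[\,]u]$ is an $(\mathfrak s\Rightarrow\tau)$-test.

We let $t\Vdash\mathbf C^q\sigma$ if $t$ is name-closed and $E[t]\Downarrow q$ for every $\sigma$-test $E$.

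Every test has the form $\lambda\vec x.[\,]u_1\dots u_k$ with the $u_i$ name-closed. In particular it is a spine, and Lemma 4 gives
$$y\Vdash\mathfrak s\qquad\text{for every variable } y\text{ and every }\mathfrak s.\tag{3}$$

For a simultaneous substitution $\theta$ on the variables of $\Gamma$, write $\theta\Vdash\Gamma$ if $\theta(x)\Vdash\mathfrak s$ for each $x:\mathfrak s$ in $\Gamma$.

**Proposition 5 (Adequacy).** *If $\Gamma\vdash^{X,r}t:\mathsf b\rightarrowtail\sigma$ is derivable, $f\in[\![\mathsf b]\!]_X$ and $\theta\Vdash\Gamma$, then $t^f\theta\Vdash\mathbf C^r\sigma$.*

*Proof.* The term $t^f\theta$ is name-closed, since $\mathrm{FN}(t)\subseteq X$ and the values of $\theta$ are name-closed. We argue by induction on the derivation, for all $f$ and $\theta$. Each case uses the notation of the corresponding rule.

- $\mathsf R_\bot$. No $f$ satisfies $\bot$.

- $\mathsf R_{\mathrm{id}}$. We have $\theta(x)\Vdash\mathbf C^q\sigma$ and $qs\le q$.

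- $\mathsf R_\cup$. The valuation $f$ satisfies $\mathsf c$ or $\mathsf d$. Apply the induction hypothesis to that premiss.

- $\mathsf R_\oplus^{\mathrm l}$ and $\mathsf R_\oplus^{\mathrm r}$. The valuation $f$ satisfies $\mathsf c$, and the projection selects the branch typed in the premiss. Apply the induction hypothesis.

- $\mathsf R_{@}$. The valuation $f$ satisfies both $\mathsf c$ and $\mathsf d$. Let $E$ be a $\tau$-test. By the hypothesis for $u$, the context $E[[\,](u^f\theta)]$ is a $((\mathbf C^r\sigma)\Rightarrow\tau)$-test. By the hypothesis for $t$, we get $E[(t^f\theta)(u^f\theta)]\Downarrow q$.

- $\mathsf R_\lambda$. Write $(\lambda x.t)^f\theta=\lambda z.w$, where $z$ is fresh and $w=t^f(\theta,z/x)$. The induction hypothesis gives
$$w[u/z]=t^f(\theta,u/x)\Vdash\mathbf C^q\tau\qquad\text{whenever } u\Vdash\mathfrak s.$$
For a test $E[[\,]u]$, we therefore have $E[(\lambda z.w)u]\to_\beta E[w[u/z]]\Downarrow q$. For a test $\lambda\vec x.[\,]$, take $u=z$, as (3) allows. Then $w\Vdash\mathbf C^q\tau$, and the $\tau$-test $\lambda\vec x.\lambda z.[\,]$ gives $\lambda\vec x.\lambda z.w\Downarrow q$.

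- $\mathsf R_\nu$. Choose $j$ such that $f$ satisfies $\mathsf d_j$, and let $B=[\![\mathsf c_j]\!]_{\{a\}}$. Then $\mu(B)\ge r$, and $f+g$ satisfies $\mathsf c$ for all $g\in B$. Put $w=t^f\theta$. Since the values of $\theta$ are name-closed,
$$\mathrm{FN}(w)\subseteq\{a\},\qquad(\nu a.t)^f\theta=\nu a.w,\qquad w^g=t^{f+g}\theta .$$
Let $E$ be a $\sigma$-test. For $g\in B$, the induction hypothesis gives $E[w^g]\Downarrow q$. For $g\notin B$, Lemma 4 gives $E[w^g]\Downarrow0$. By Lemma 3, $E[\nu a.w]\Downarrow q\,\mu(B)$, and $q\,\mu(B)\geq qr$. $\square$

*Proof of Theorem 1.* By (3), the identity substitution satisfies $\theta\Vdash\Gamma$. Proposition 5 gives $t^f\Vdash\mathbf C^r\sigma$, and the test $[\,]$ gives $t^f\Downarrow r$. $\square$

## 6 Related Works

The system $\lambda\mathsf{CPL}$ and Theorem 1 are due to Antonelli, Dal Lago and Pistone [1]. Their calculus is an indexed version of the probabilistic event $\lambda$-calculus of Dal Lago, Guerrieri and Heijltjes [3]. For the existence and uniqueness of PNFs, [1] refers to the arguments of [3], which use a recursive path order and an analysis of critical pairs. Lemma 4 proves much less, but it is all that Theorem 1 needs.

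The rewriting behind Section 4 has clear precedents. The link between permutative reduction and ordered decision trees [10] is pointed out in [3]. That paper also defines a projective reduction, which replaces a generator in head position by its two outcomes. The Averaging Lemma is a quantitative form of this step for generators with many indices. It has the role played in [1] by the two lemmas on the generator, whose proofs presuppose that PNFs exist. Here the dependency is reversed.

Interpreting types by sets of terms goes back to Tait [9]. Describing such sets through sequences of arguments, the empty one included, is a device of Parigot [8]. Testing against stacks or contexts is also the basis of Krivine's realizability [6] and of the $\top\top$-lifting of Lindley and Stark [7]. Definition 5.1 belongs to this tradition, and no novelty is claimed for the general technique. The contribution is the arrangement of Section 2, which removes both the indexed predicates and the imported rewriting theory.

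Among later works, [2] proves normalization for richer systems, including one with intersection types, through a theory of reducibility candidates for probabilistic normal forms. Heijltjes and Majury [5] give a closely related type system with probabilities as base types, and argument stacks are central to their approach as well. Their route extends the calculus with sequential composition, establishes termination on a Krivine machine, and transfers the result back to head normalization. The present proof needs no auxiliary calculus, machine or transfer step. Dal Lago and Heijltjes [4] have recently extended that line to iteration and almost-sure termination. The additional results of these three papers are not reproved here.

## 7 Conclusion

With all weights equal to $1$ and no choices or generators, Theorem 1 is head normalization for the simply typed $\lambda$-calculus, so any proof of it must establish at least that. The argument above adds little to this deterministic core. The Boolean rules are immediate once a valuation is fixed, and the generator rule is one application of an untyped averaging principle. It would be interesting to know whether the same principle shortens the proofs in [2] that concern full normal forms.

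## Appendix

### A Proofs from Section 4

*Proof of Lemma 2.* Write $\oplus$ for $\oplus_a^i$, and take all bound names of $t$ distinct from $a$. We argue by induction on the number of occurrences of $\oplus$ in $t$.

Choose an outermost occurrence, so that $t=C[u\oplus v]$ with no $\oplus$ on the path from the root to the hole. Any choice $\oplus_b^j$ on that path satisfies $(a,i)<(b,j)$: either $b=a$ and $j>i$, or $b$ is bound in $t$ and hence inside the scope of $a$. So (dist) applies at each step of the path, and
$$t\to^*C[u]\oplus C[v].$$

The term $C[u]$ has fewer occurrences of $\oplus$ than $t$. If it has none, it equals $C[u]|_1$. Otherwise it reduces to $C[u]|_1\oplus C[u]|_0$ by the induction hypothesis, and (canc) at the root discards the second summand. Treating $C[v]$ symmetrically, we obtain
$$t\to^*C[u]|_1\oplus C[v]|_0=t|_1\oplus t|_0 .\qquad\square$$
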